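\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Si}{\Sigma^{-}}
\newcommand{\Spl}{\Sigma^{+}}
\newcommand{\mmu}{\mu^-}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A one-trace proof of the generalized Aubry--Andr\'e formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodetski and Kleptsyn showed that the moments of Lebesgue measure on the
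intersection spectrum of the Almost Mathieu operator are polynomials in the
coupling $\lambda$ and in $\cos2\pi\alpha$, and that this measure depends
continuously, and in a weak sense smoothly, on the parameters. We give a short
proof of these results for all frequencies and couplings. The intersection
spectrum is the spectrum of one Jacobi matrix, with zero diagonal and
off-diagonal entries $|1-\lambda e^{2\pi in\alpha}|$, and each moment is a sum
along one anti-diagonal of a power of this matrix. The classical
Aubry--Andr\'e formula is not assumed; it is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the theorems of Gorodetski and
Kleptsyn~\cite{GK} about Lebesgue measure on the spectrum of the Almost Mathieu
operator.

\subsection{History and background}

For a frequency $\alpha\in\R$, a coupling $\lambda\ge0$ and a phase $\theta$,
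the \emph{Almost Mathieu operator} acts on $\ell^2(\Z)$ by
\[
(H_{\alpha,\lambda,\theta}\psi)_n=\psi_{n-1}+\psi_{n+1}
 +2\lambda\cos2\pi(\theta+n\alpha)\,\psi_n .
\]
Its \emph{union spectrum} is
$\Spl_{\alpha,\lambda}=\bigcup_\theta\sigma(H_{\alpha,\lambda,\theta})$.
As in~\cite{GK}, its \emph{intersection spectrum} is
\[
\Si_{\alpha,\lambda}=\bigcap_\theta\sigma(H_{\alpha,\lambda,\theta})
\quad\text{for }\lambda\le1,\qquad
\Si_{\alpha,\lambda}=\lambda\,\Si_{\alpha,1/\lambda}\quad\text{for }\lambda>1 .
\]
When $\alpha$ is irrational the two sets coincide, and we write
$\Sigma_{\alpha,\lambda}$. Let $\mmu_{\alpha,\lambda}$ be Lebesgue measure
restricted to $\Si_{\alpha,\lambda}$.

The formula $|\Si_{\alpha,\lambda}|=4|1-\lambda|$ goes back to Aubry and
Andr\'e~\cite{AA}. It was proved for rational frequencies by Avron, van Mouche
and Simon~\cite{AvMS}, and for irrational ones in~\cite{L1,L2,JK,AK};
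see~\cite{BJK} for short proofs at $\lambda=1$. Jitomirskaya and
Marx~\cite{JM12} showed that, for $\lambda<1$, the spectrum at an irrational
frequency is a limit of rational intersection spectra, up to null sets.
Gorodetski and Kleptsyn extended the Aubry--Andr\'e formula to all moments of
$\mmu_{\alpha,\lambda}$. Later, Jitomirskaya, Li and Shao~\cite{JLS} proved
continuity of the intersection spectrum in $\alpha$ for every analytic
potential. Their argument uses Kotani theory and KAM reducibility, and does not
address moments or higher regularity.

\subsection{Continuity and moments}

These are the two principal results that we reprove.

\begin{theorem}[{\cite[Theorem 1.2]{GK}}]\label{t:cont}
The map $(\alpha,\lambda)\mapsto\mmu_{\alpha,\lambda}$ is weak-$*$ continuous
on $\R\times[0,\infty)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4, Proposition 1.7]{GK}}]\label{t:poly}
The odd moments of $\mmu_{\alpha,\lambda}$ vanish. For each $k\ge0$ there is a
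polynomial $P_{2k}(\alpha,\lambda)$ in $\lambda$ and $\cos2\pi\alpha$ such
that, for all $\alpha\in\R$ and $\lambda\ge0$,
\[
\int E^{2k}\,d\mmu_{\alpha,\lambda}(E)=
\begin{cases}
P_{2k}(\alpha,\lambda),&\lambda\le1,\\
-P_{2k}(\alpha,\lambda),&\lambda>1.
\end{cases}
\]
It has degree $2k+1$ in $\lambda$, with leading coefficient
$-\frac{2^{2k+2}}{2k+1}$, and satisfies
$P_{2k}(\alpha,\lambda)=-\lambda^{2k+1}P_{2k}(\alpha,1/\lambda)$.
\end{theorem}

The proof yields these polynomials in the form
\begin{equation}\label{eq:P}
P_{2k}=\frac{2(1-\lambda)}{2k+1}\,N_k(d_0,\dots,d_k),\qquad
d_j=1+\lambda^2-2\lambda\cos2\pi j\alpha,
\end{equation}
where $N_k$ is a sum of $2^{2k+1}$ monomials of degree $k$, one for each
sequence of $2k+1$ steps $\pm1$.

\begin{example}
One has $N_0=2$, $N_1=2(d_0+3d_1)$ and
$N_2=2(d_0^2+5d_0d_1+5d_1^2+5d_1d_2)$.
\end{example}

\begin{remark}\label{r:degree}
In \cite[(1.5)]{GK} the degree in $\cos2\pi\alpha$ is also bounded by $2k+1$.
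This is a slip. We show that the exact degree is $k(k+1)/2$, which agrees with
the eighth moment listed in \cite[Section 6]{GK}.
\end{remark}

\subsection{Regularity in the parameters}

The next statement collects the remaining main theorems of~\cite{GK}.

\begin{theorem}[{\cite[Theorems 1.8, 1.11, 1.13]{GK}}]\label{t:reg}
There is a weak-$*$ continuous family of probability measures
$\tmu_{\alpha,\lambda}$, $(\alpha,\lambda)\in\R\times[0,\infty)$, such that
$\mmu_{\alpha,\lambda}=4|1-\lambda|\,\tmu_{\alpha,\lambda}$ and the following
holds. If $\varphi$ is real analytic on an open set containing
$\Spl_{\alpha_0,\lambda_0}$, then $\int\varphi\,d\tmu_{\alpha,\lambda}$ is
analytic in $\lambda$ and $C^\infty$ in $\alpha$ near $(\alpha_0,\lambda_0)$.

If $\lambda_0\ne1$, the same is true of $\int\varphi\,d\mmu_{\alpha,\lambda}$.
In particular, it is true of the measure of the part of $\Si_{\alpha,\lambda}$
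between two gaps of $\Spl_{\alpha,\lambda}$ that are open at
$(\alpha_0,\lambda_0)$.
\end{theorem}

\subsection{Main ideas and outline of the proof}

We replace $H_{\alpha,\lambda,\theta}$ by the Jacobi matrix
\begin{equation}\label{eq:J}
(J_{\alpha,\lambda,\theta}\psi)_n=a_{n-1}\psi_{n-1}+a_n\psi_{n+1},\qquad
a_n=\bigl|1-\lambda e^{2\pi i(\theta+n\alpha)}\bigr|,
\end{equation}
and write $J=J_{\alpha,\lambda}$ when $\theta=0$. For this phase
\begin{equation}\label{eq:sym}
a_0=|1-\lambda|,\qquad a_{-n}=a_n,\qquad
J_{\alpha,\lambda}=\lambda J_{\alpha,1/\lambda}\quad(\lambda>0).
\end{equation}
We will see that the spectrum of $J$ is exactly $\Si_{\alpha,\lambda}$. All
three theorems follow from one identity, whose right-hand side is a finite sum.

\begin{theorem}[One-trace formula]\label{t:trace}
For all $\alpha\in\R$, $\lambda\ge0$ and every polynomial $\Phi$,
\begin{equation}\label{eq:trace}
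\int\Phi'(E)\,d\mmu_{\alpha,\lambda}(E)
 =2\sum_{n\in\Z}\Phi(J_{\alpha,\lambda})_{n,1-n}.
\end{equation}
\end{theorem}

The idea of writing such integrals as anti-diagonal sums is due to~\cite{GK},
where four such sums appear. The use of even and odd eigenvectors, followed in
$\lambda$ without crossing, is due to~\cite{AvMS}. The matrix~\eqref{eq:J} is a
version, for arbitrary coupling, of the \emph{chiral gauge} used at $\lambda=1$
in~\cite{BJK,JKK}; see~\cite{BJK} for its earlier history. What we add is that
the single phase $\theta=0$ of this gauge carries the whole intersection
spectrum. This shortens each stage of the argument of~\cite{GK}.

In Section~\ref{s:rational} we prove~\eqref{eq:trace} for rational $\alpha$. At
this stage \cite{GK} quotes the alternation theorem of~\cite{AvMS}, which rests
on degenerate perturbation theory. In our gauge the order of the band edges can
be read off at $\lambda=1$, where $a_0=0$. No distinction by the parity of the
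numerator or denominator is needed, and duality is the last identity
in~\eqref{eq:sym}.

In Section~\ref{s:irrational} we pass to irrational $\alpha$. Instead of the
theorem of~\cite{JM12} we need only the inequality
$|\Sigma_{\alpha,\lambda}|\le4|1-\lambda|$. A reader who accepts the classical
Aubry--Andr\'e formula may skip Section~\ref{s:upper}, where we prove it.

In Section~\ref{s:proofs} we deduce Theorems~\ref{t:cont}, \ref{t:poly}
and~\ref{t:reg}. Regularity follows from the moment formula by polynomial
approximation. This replaces the estimates on derivatives of the Green's
function that \cite{GK} obtains from hyperbolic cocycles.
Section~\ref{s:conclusion} gives a spectral interpretation of
$\tmu_{\alpha,\lambda}$.

Apart from Floquet theory and classical facts on polynomials, we quote two
standard results. Call unitary operators $U,V$ a \emph{Weyl pair} if
$VU=\omega UV$, where $\omega=e^{2\pi i\alpha}$, and put
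\[
h(U,V)=(U+\lambda V)+(U+\lambda V)^*.
\]
\begin{itemize}
\item[(A)] For irrational $\alpha$, any two Weyl pairs are matched by an
isomorphism of the $C^*$-algebras they generate \cite[Section VI.1]{Da}. So the
spectrum of $h(U,V)$ does not depend on the pair.
\item[(B)] The compact set $\Spl_{\alpha,\lambda}$ depends continuously on
$(\alpha,\lambda)$ in the Hausdorff metric \cite[Theorem 3.7]{AS}.
\end{itemize}

\section{Finite-dimensional operators: rational frequency}\label{s:rational}

\subsection{Two gauges and Chambers' formula}

For the moment $\alpha$ is arbitrary. Let $(S\psi)_n=\psi_{n-1}$ and
$D=\diag(z_n)$, where $z_n=e^{2\pi i(\theta+n\alpha)}$. Write
$1-\lambda z_n=a_n\eps_n$ with $|\eps_n|=1$, taking $\eps_n=1$ if $a_n=0$, and
set
\[
X=S\diag(\bar\eps_n),\qquad Y=-XD .
\]
Both $(S,D)$ and $(X,Y)$ are Weyl pairs, and $X+\lambda Y=S\diag(a_n)$. Hence
\begin{equation}\label{eq:gauges}
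H_{\alpha,\lambda,\theta}=h(S,D),\qquad J_{\alpha,\lambda,\theta}=h(X,Y).
\end{equation}

For the rest of this section $\alpha=p/q$ in lowest terms. We recall Chambers'
formula~\cite{Ch} and its usual proof, in a form that covers both gauges
(cf.~\cite{CEY}).

\begin{lemma}\label{l:Chambers}
There is a real monic polynomial $Q=Q_{\alpha,\lambda}$ of degree $q$ such that,
for every Weyl pair on $\C^q$, the matrices $U^q,V^q$ are scalars and
\[
\det\bigl(E-h(U,V)\bigr)=Q(E)-2\re\,(U^q+\lambda^qV^q).
\]
\end{lemma}

\begin{proof}
The operator $U$ permutes the eigenspaces of $V$ cyclically. So in a suitable
orthonormal basis $(U,V)=(sU_0,tV_0)$, where $|s|=|t|=1$, $U_0$ is the cyclic
shift and $V_0=\diag(\omega^n)$. The determinant is a combination of monomials
$s^it^j$ with $|i|+|j|\le q$. Conjugating by $V_0$ and by $U_0$ shows that it is
invariant under $s\mapsto\omega s$ and under $t\mapsto\omega t$. Hence only
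$1,s^{\pm q},t^{\pm q}$ occur. The coefficients of $s^{\pm q}$ and $t^{\pm q}$
are $\det(-U_0^{\pm1})=-1$ and $\det(-\lambda V_0^{\pm1})=-\lambda^q$.
\end{proof}

For $|x|=1$, let $B_x$ be the $q$-dimensional space of sequences with
$S^q\psi=x\psi$, with coordinates $\psi_1,\dots,\psi_q$. Both of our Weyl pairs
act on $B_x$. The numbers $z_1,\dots,z_q$ are the $q$-th roots of
$e^{2\pi iq\theta}$, so on this space
\[
X^q=x\prod_{n=1}^q\bar\eps_n,\qquad
Y^q=X^q\prod_{n=1}^q(-z_n)=-e^{2\pi iq\theta}X^q .
\]
Since $\prod(1-\lambda z_n)=1-\lambda^qe^{2\pi iq\theta}$, we get
$X^q+\lambda^qY^q=x\prod a_n=x\,|1-\lambda^qe^{2\pi iq\theta}|$. Thus
\begin{align}
\det\bigl(E-H_{\alpha,\lambda,\theta}|_{B_x}\bigr)
 &=Q(E)-2\re x-2\lambda^q\cos2\pi q\theta,\label{eq:detH}\\
\det\bigl(E-J_{\alpha,\lambda,\theta}|_{B_x}\bigr)
 &=Q(E)-2\,|1-\lambda^qe^{2\pi iq\theta}|\,\re x.\label{eq:detJ}
\end{align}
By Floquet theory, the spectrum of either operator on $\ell^2(\Z)$ is the union
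of its spectra on the spaces $B_x$. Therefore
\begin{align}
\Si_{\alpha,\lambda}&=\{|Q|\le2|1-\lambda^q|\}=\sigma(J_{\alpha,\lambda}),
 \label{eq:minus}\\
\Spl_{\alpha,\lambda}&=\{|Q|\le2+2\lambda^q\}
 =\sigma(J_{\alpha,\lambda,1/(2q)})\supset\sigma(J_{\alpha,\lambda,\theta}).
 \label{eq:plus}
\end{align}
(For $\lambda>1$, the equality $\Si_{\alpha,\lambda}=\sigma(J_{\alpha,\lambda})$
follows from the case $\lambda<1$ by~\eqref{eq:sym}.) We also have:
\begin{equation}\label{eq:simple}
\text{for real $c$ with $|c|<2+2\lambda^q$, the roots of $Q-c$ are real and
simple.}
\end{equation}
Indeed, they are real by~\eqref{eq:detH} and self-adjointness. A multiple root
would produce non-real roots for some nearby value of $c$.

\subsection{Band edges: even and odd sequences}

Let $K$ be the symmetric tridiagonal $q\times q$ matrix with zero diagonal and
off-diagonal entries $a_1,\dots,a_{q-1}$. Let $\Pi\ge0$ be the matrix of the
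quadratic form $|\psi_1|^2+|\psi_q|^2$, so that $\tr\Pi=2$. Put
\[
K_\pm=K\pm a_0\Pi,
\]
and let $E_1^\pm\le\dots\le E_q^\pm$ be the eigenvalues of $K_\pm$. By the
min-max principle, $E_j^-\le E_j^+$.

\begin{prop}\label{p:bands}
Let $\theta=0$ and $0\le\lambda\le1$. Then $E_j^+\le E_{j+1}^-$ for all $j<q$,
and
\[
\Si_{\alpha,\lambda}=\bigcup_{j=1}^q\,[E_j^-,E_j^+].
\]
\end{prop}

\begin{proof}
The space of $2q$-periodic sequences equals $B_1\oplus B_{-1}$. It also equals
$W_+\oplus W_-$, where $W_\pm$ is defined by $\psi_{1-n}=\pm\psi_n$. Since
$a_{-n}=a_n$, both $W_\pm$ are invariant under $J$. On $W_\pm$ we have
coordinates $\psi_1,\dots,\psi_q$, with $\psi_0=\pm\psi_1$ and
$\psi_{q+1}=\pm\psi_q$. As $a_q=a_0$, the matrix of $J|_{W_\pm}$ is $K_\pm$.
Computing the characteristic polynomial in the two decompositions gives,
by~\eqref{eq:detJ},
\begin{equation}\label{eq:factor}
\prod_{j=1}^q(E-E_j^-)(E-E_j^+)=Q(E)^2-4(1-\lambda^q)^2 .
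\end{equation}

At $\lambda=1$ we have $K_+=K_-$, so $E_j^+=E_j^-$ are the roots of $Q$. They
are simple by~\eqref{eq:simple}, hence $E_j^+<E_{j+1}^-$. For $0<\lambda<1$, the
$2q$ roots of~\eqref{eq:factor} are distinct, again by~\eqref{eq:simple}. By
continuity, $E_j^+<E_{j+1}^-$ for all $\lambda\in(0,1]$, and the weak inequality
holds at $\lambda=0$. So the product~\eqref{eq:factor} is nonpositive exactly on
$\bigcup_j[E_j^-,E_j^+]$. By~\eqref{eq:minus}, this set is
$\Si_{\alpha,\lambda}$.
\end{proof}

\subsection{One-trace formula}

\begin{proof}[Proof of Theorem~\ref{t:trace} for rational $\alpha$ and
$\lambda\le1$]
By Proposition~\ref{p:bands},
\[
\int\Phi'\,d\mmu_{\alpha,\lambda}=\sum_j\bigl(\Phi(E_j^+)-\Phi(E_j^-)\bigr)
=\tr\Phi(K_+)-\tr\Phi(K_-).
\]
The $n$-th basis vector of $W_\pm$ is
$\sum_{m\in\Z}(\delta_{n+2mq}\pm\delta_{1-n+2mq})$. Hence
\[
\Phi(K_\pm)_{n,n}=\sum_{m\in\Z}
 \bigl(\Phi(J)_{n,n+2mq}\pm\Phi(J)_{n,1-n+2mq}\bigr).
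\]
Subtract, and shift both indices by $-mq$, using the $q$-periodicity of $J$:
\[
\tr\Phi(K_+)-\tr\Phi(K_-)
=2\sum_{n=1}^q\sum_{m\in\Z}\Phi(J)_{n-mq,\,1-(n-mq)}
=2\sum_{n\in\Z}\Phi(J)_{n,1-n}.\qedhere
\]
\end{proof}

\section{Infinite-dimensional operators: irrational frequency}
\label{s:irrational}

\subsection{Passage to the limit}

Let $\alpha$ be irrational. By (A) and~\eqref{eq:gauges}, the operators
$H_{\alpha,\lambda,\theta}$ and $J_{\alpha,\lambda,\theta}$ have the same
spectrum $\Sigma_{\alpha,\lambda}$ for every $\theta$. By~\eqref{eq:sym},
$\Sigma_{\alpha,\lambda}=\lambda\Sigma_{\alpha,1/\lambda}$. Together
with~\eqref{eq:minus} and~\eqref{eq:plus}, this shows that
$\Si_{\alpha,\lambda}=\sigma(J_{\alpha,\lambda})\subset\Spl_{\alpha,\lambda}$ for
all frequencies, rational or not. We need the following half of the
Aubry--Andr\'e formula.

\begin{prop}\label{p:upper}
For irrational $\alpha$ and $\lambda\ge0$, one has
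$|\Sigma_{\alpha,\lambda}|\le4|1-\lambda|$.
\end{prop}

\begin{proof}[End of the proof of Theorem~\ref{t:trace}]
Let $\lambda\le1$, write $\Sigma=\Sigma_{\alpha,\lambda}$, and take rationals
$\alpha_i\to\alpha$. The sets $\Sigma_i=\Si_{\alpha_i,\lambda}$ have measure
$4(1-\lambda)$, by~\eqref{eq:trace} with $\Phi(E)=E$. By (B), they eventually lie
in any given neighbourhood of the compact set $\Sigma$, so
$|\Sigma_i\setminus\Sigma|\to0$. By Proposition~\ref{p:upper},
$|\Sigma|\le|\Sigma_i|$, and so
$|\Sigma\setminus\Sigma_i|\le|\Sigma_i\setminus\Sigma|\to0$. Thus the left-hand
side of~\eqref{eq:trace} passes to the limit. So does the right-hand side, which
is a polynomial in finitely many $a_n$.

Finally, for any $\alpha$ and $\lambda>1$, apply~\eqref{eq:trace} with coupling
$1/\lambda$ to the polynomial $\Phi(\lambda E)$, and use
$J_{\alpha,\lambda}=\lambda J_{\alpha,1/\lambda}$.
\end{proof}

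\subsection{The upper bound for the measure}\label{s:upper}

Here we prove Proposition~\ref{p:upper}. The scheme is that
of~\cite{AvMS,L1,L2}: the spectrum is covered by small neighbourhoods of rational
spectra. The first lemma is the bound $4\min a_n$ for the total bandwidth of a
periodic Jacobi matrix~\cite{Ku}, which was applied at $\lambda=1$ in~\cite{JKK}.

\begin{lemma}\label{l:cover}
For $p/q$ in lowest terms, $\Spl_{p/q,\lambda}$ is covered by $q$ intervals of
total length $4|1-\lambda e^{i\pi/q}|$.
\end{lemma}

\begin{proof}
Use~\eqref{eq:plus}, and form $K_\pm$ with the phase $\theta=1/(2q)$. The
quadratic form of $J_{p/q,\lambda,\theta}|_{B_x}$ is that of $K$ plus
$2a_0\re(x\psi_q\bar\psi_1)$, so it lies between those of $K_-$ and $K_+$. Hence
its $j$-th eigenvalue lies in $[E_j^-,E_j^+]$. These intervals have total length
$\tr(K_+-K_-)=4a_0=4|1-\lambda e^{i\pi/q}|$.
\end{proof}

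Since $\Sigma_{\alpha,0}=[-2,2]$ and
$\Sigma_{\alpha,\lambda}=\lambda\Sigma_{\alpha,1/\lambda}$, we may assume
$\lambda\ge1$. For $\beta\in\R$ put
\[
A_{\beta,\theta}=H_{\beta,\lambda,\theta}\ \text{ if }\lambda>1,\qquad
A_{\beta,\theta}=J_{\beta,1,\theta}\ \text{ if }\lambda=1 .
\]
In both cases $\sigma(A_{\beta,\theta})\subset\Spl_{\beta,\lambda}$, with
equality for $\beta=\alpha$. Let $r\to\infty$ run through the denominators of the
convergents $s/r$ of $\alpha$. Since $|\alpha-s/r|<r^{-2}$, any $r$ consecutive
points of an orbit $\theta+n\alpha$ meet every closed arc of length $3/r$ in
$\R/\Z$.

To construct approximate eigenvectors, we cut a solution where the solution is
small, as in~\cite{JK,JM14}, or where the off-diagonal entry is small, as
in~\cite{BJK}.

\begin{lemma}\label{l:quasi}
For each $E\in\Sigma_{\alpha,\lambda}$ there are a phase $\theta$ and, for large
$r$, nonzero vectors $\psi^r$ supported in $[-2r,2r]$, such that
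$\|(A_{\alpha,\theta}-E)\psi^r\|=o(1/r)\,\|\psi^r\|$.
\end{lemma}

\begin{proof}
\emph{A bounded solution.} For some $\theta$, the equation
$A_{\alpha,\theta}u=Eu$ has a bounded solution $u\ne0$. This is standard
(cf.~\cite{Jo}), and we recall why. Suppose not. Then
$\|f\|_\infty\le C\|(A_{\alpha,\theta}-E)f\|_\infty$ for all $\theta$ and all
finitely supported $f$. Indeed, otherwise we could translate the maxima of a
sequence of normalized counterexamples to the origin and take a pointwise limit.
Apply this inequality to $f_n=e^{-\eps|n-m|}g_n$, with $g$ finitely supported.
Commuting the weight with $A_{\alpha,\theta}$ costs $O(\eps)\|f\|_\infty$, so for
small $\eps$
\[
|g_m|\le2C\sup_n e^{-\eps|n-m|}\,|((A_{\alpha,\theta}-E)g)_n| .
\]
Squaring and summing over $m$ gives $\|g\|\le C'\|(A_{\alpha,\theta}-E)g\|$,
which contradicts $E\in\Sigma_{\alpha,\lambda}$.

Fix such $\theta$ and $u$, write $A=A_{\alpha,\theta}$, and put
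$\kappa_j=A_{j-1,j}\,(|u_{j-1}|+|u_j|)$. For $j_-\in[-2r,-r)$ and
$j_+\in(r,2r]$, let $\psi^r$ be the restriction of $u$ to $[j_-,j_+)$. Then
$\|\psi^r\|\to\|u\|\in(0,\infty]$, and
\[
\|(A-E)\psi^r\|\le\kappa_{j_-}+\kappa_{j_+}.
\]
It remains to choose $j_\pm$.

\emph{The case $\lambda=1$.} Here $A_{j-1,j}=2|\sin\pi(\theta+(j-1)\alpha)|$, so
we can choose $j_\pm$ for which this entry is at most $3\pi/r$. If
$u\in\ell^2$, then $u_n\to0$ and $\kappa_{j_\pm}=o(1/r)$. If $u\notin\ell^2$,
then $\kappa_{j_\pm}=O(1/r)$ and $\|\psi^r\|\to\infty$. Either way the lemma
follows.

\emph{The case $\lambda>1$.} Let $T_n(\vartheta)\in\mathrm{SL}(2,\R)$ be the
$n$-step transfer matrix at energy $E$, so that $v_j=(u_j,u_{j-1})^{\mathsf T}$
satisfies $v_{j+n}=T_n(\theta+j\alpha)v_j$. Let
$M_n=\max_\vartheta\|T_n(\vartheta)\|$. The entries of $T_n$ are trigonometric
polynomials of degree at most $n$, and one of them has a top coefficient of
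modulus $\lambda^n$. So $M_n\ge\lambda^n$. As $M_n$ is submultiplicative,
$M_n^{1/n}\to\gamma\ge\lambda>1$, and hence $M_n/M_{2n}=\gamma^{-n+o(n)}$.

Take $n=\lfloor r/40\rfloor$. Bernstein's inequality gives
$\|\frac{d}{d\vartheta}T_{2n}\|\le4\pi nM_{2n}$, so $\|T_{2n}\|\ge M_{2n}/2$ on
an arc of length $1/(4\pi n)>3/r$. Thus any $r$ consecutive integers contain a
$j$ for which $T=T_{2n}(\theta+(j-n)\alpha)$ has norm at least $M_{2n}/2$. Split
$v_{j-n}=w+w'$ along the expanded and contracted singular directions of $T$. Both
this sum and $v_{j+n}=Tw+Tw'$ are orthogonal, so
\[
|w|\le|v_{j+n}|/\|T\|,\qquad |Tw'|\le|v_{j-n}|/\|T\| .
\]
Now $v_j=T_n(\theta+(j-n)\alpha)\,w+T_n(\theta+j\alpha)^{-1}\,Tw'$, and both
matrices here have norm at most $M_n$. Hence $\kappa_j=O(M_n/M_{2n})$, which is
exponentially small in $r$. Choose $j_\pm$ among these $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
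Fix an integer $L\ge1$. For each $r$, Dirichlet's theorem gives a reduced
fraction $p/q$ with $q\le Lr$ and $|\alpha-p/q|\le1/(Lrq)$. Since $\alpha$ is
irrational, $q\to\infty$ as $r\to\infty$. On vectors supported in $[-2r,2r]$, the
operators $A_{\alpha,\theta}$ and $A_{p/q,\theta}$ differ in norm by at most
$Cr|\alpha-p/q|$, where $C$ depends only on $\lambda$. By Lemma~\ref{l:quasi},
every $E\in\Sigma_{\alpha,\lambda}$ satisfies
\[
\dist(E,\Spl_{p/q,\lambda})\le o(1/r)+\frac{C}{Lq}\le\frac{C+1}{Lq}
\]
for all sufficiently large $r$, depending on $E$. Fatou's lemma and
Lemma~\ref{l:cover} give
\[
|\Sigma_{\alpha,\lambda}|\le\liminf_{r\to\infty}
\Bigl(4|1-\lambda e^{i\pi/q}|+\frac{2(C+1)}{L}\Bigr)
=4|1-\lambda|+\frac{2(C+1)}{L}.
\]
Let $L\to\infty$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
The sum $\sum_n(J^m)_{n,1-n}$ runs over nearest-neighbour paths of length $m$ in
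$\Z$ whose endpoints are symmetric about $\frac12$. A path is weighted by the
product of the $a_j$ over the edges $\{j,j+1\}$ that it crosses. For even $m$
there are no such paths, so the odd moments vanish by~\eqref{eq:trace}. For
$m=2k+1$, each of the $2^{2k+1}$ sequences of steps $\pm1$ determines exactly one
path.

The edges crossed an odd number of times are those between the endpoints. Their
indices form a set that contains $0$ and is invariant under $j\mapsto-j$. Since
$a_{-j}=a_j$, the weight of the path is $a_0\,d_{j_1}\cdots d_{j_k}$ with
$j_i\ge0$, where $d_j=a_j^2=1+\lambda^2-2\lambda\cos2\pi j\alpha$. Let $N_k$ be
the sum of these monomials in the $d_j$. Then~\eqref{eq:trace} reads
\begin{equation}\label{eq:moments}
\int E^{2k}\,d\mmu_{\alpha,\lambda}=\frac{2|1-\lambda|}{2k+1}\,N_k .
\end{equation}
Define $P_{2k}$ by~\eqref{eq:P}. Each $d_j$ is a monic quadratic in $\lambda$, is
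a polynomial of degree $j$ in $\cos2\pi\alpha$, and satisfies
$d_j(\lambda)=\lambda^2d_j(1/\lambda)$. All assertions of the theorem follow.

It remains to justify the range of indices in~\eqref{eq:P} and
Remark~\ref{r:degree}. List the numbers $|j|$ for the successive edges of a path.
The list contains $0$, and cyclically adjacent entries differ by at most $1$. So,
after a rotation, it is bounded termwise by $0,1,\dots,k,k,\dots,1$. Hence
$j_i\le k$ and $\sum j_i\le k(k+1)/2$. Equality in the latter occurs only for the
monomial $d_1\cdots d_k$, which comes from a monotone path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
By~\eqref{eq:moments}, all moments are continuous in $(\alpha,\lambda)$. The
measures have mass $4|1-\lambda|$ and are supported in
$[-2-2\lambda,2+2\lambda]$. The Weierstrass approximation theorem finishes the
proof.
\end{proof}

For the last proof we use three classical facts; see \cite[Theorem 6.3.1]{Ra}
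and \cite[Chapter 4]{DL}.
\begin{itemize}
\item (Bernstein--Walsh) If $\varphi$ is analytic near a finite union $G$ of
compact intervals, then there are $\rho\in(0,1)$ and polynomials $g_n$ of degree
at most $n$ with $\max_G|\varphi-g_n|=O(\rho^n)$.
\item (Markov) A polynomial $f$ of degree $d$ satisfies
$\max_I|f'|\le2d^2|I|^{-1}\max_I|f|$ on any compact interval $I$.
\item (Bernstein) For each $R>1$, a nondegenerate compact interval $I$ has a
complex neighbourhood on which $|f|\le R^{\deg f}\max_I|f|$ for all polynomials
$f$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
For $\lambda\ne1$, put
$\tmu_{\alpha,\lambda}=\mmu_{\alpha,\lambda}/(4|1-\lambda|)$. Its odd moments
vanish and its $2k$-th moment is $N_k/(4k+2)$. The moments converge as
$\lambda\to1$, so the measures have a weak-$*$ limit, which we call
$\tmu_{\alpha,1}$. The moments are now given by the same polynomials for all
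$\lambda\ge0$, so the family is continuous. Each $\tmu_{\alpha,\lambda}$ is
supported in $\Spl_{\alpha,\lambda}$; for $\lambda=1$ this follows from (B).

Choose a finite union $G$ of compact intervals that lies in the domain of
$\varphi$ and contains $\Spl_{\alpha_0,\lambda_0}$ in its interior. By (B), there
is a compact rectangle $I\times\Lambda$, a neighbourhood of
$(\alpha_0,\lambda_0)$ in $\R\times[0,\infty)$, on which
$\Spl_{\alpha,\lambda}\subset G$. Take $g_n$ and $\rho$ from the Bernstein--Walsh
theorem. On this rectangle
\[
\int\varphi\,d\tmu_{\alpha,\lambda}=g_0+\sum_{n\ge1}F_n(\cos2\pi\alpha,\lambda),
\qquad F_n=\int(g_n-g_{n-1})\,d\tmu_{\alpha,\lambda}.
\]
Here $F_n(t,\lambda)$ is a polynomial of degree at most $n^2$ in $t$ and at most
$n$ in $\lambda$. It is $O(\rho^n)$ on $I'\times\Lambda$, where $I'$ is the
nondegenerate interval $\cos(2\pi I)$.

Fix $R>1$ with $R\rho<1$, and let $\Lambda_\C$ be the corresponding complex
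neighbourhood of $\Lambda$. Markov's inequality in $t$ and Bernstein's in
$\lambda$ give, for every $j\ge0$,
\[
|\partial_t^jF_n|\le C_j\,n^{4j}(R\rho)^n\qquad\text{on }I'\times\Lambda_\C .
\]
So the series and all its $\alpha$-derivatives converge uniformly on
$I\times\Lambda_\C$. Its sum is holomorphic in $\lambda$ and $C^\infty$ in
$\alpha$.

For $\lambda_0\ne1$, multiply by $4|1-\lambda|$ to obtain the statement for
$\mmu_{\alpha,\lambda}$. For the last assertion, take points $E_1<E_2$ in the two
gaps. The indicator function of $(E_1,E_2)$ is analytic on
$\R\setminus\{E_1,E_2\}$.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

\subsection{A spectral meaning for the normalized measures}

It is asked in \cite[Remark 1.14]{GK} whether $\tmu_{\alpha,\lambda}$ is related
to spectral properties of the operator. The chiral gauge provides one such
relation. Let $\widehat J_s$ be the restriction of $J$ to the sites $n\ge1$, with
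$s$ added to the $(1,1)$ entry, and let $\nu_s$ be its spectral measure at
$\delta_1$. On the sequences with $\psi_{1-n}=\pm\psi_n$, the operator $J$ acts
as $\widehat J_{\pm a_0}$. Therefore
\[
\sum_{n\in\Z}\Phi(J)_{n,1-n}
=\tr\bigl(\Phi(\widehat J_{a_0})-\Phi(\widehat J_{-a_0})\bigr)
=\int_{-a_0}^{a_0}\Phi'(\widehat J_s)_{1,1}\,ds,
\]
where the last step is the usual spectral averaging identity. By
\eqref{eq:trace},
\[
\mmu_{\alpha,\lambda}=2\int_{-|1-\lambda|}^{|1-\lambda|}\nu_s\,ds .
\]
Normalizing and letting $\lambda\to1$, we find that $\tmu_{\alpha,1}$ is the
spectral measure at $\delta_1$ of the half-line Jacobi matrix with zero diagonal
and off-diagonal entries $2|\sin\pi n\alpha|$, $n\ge1$.

\subsection{Smooth test functions}

The proof of Theorem~\ref{t:reg} also applies to $\varphi\in C^\infty(\R)$. By
Jackson's theorem, on a compact interval such a function is approximated by
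polynomials of degree $n$ faster than any power of $1/n$. Markov's inequality in
both variables then shows that $\int\varphi\,d\tmu_{\alpha,\lambda}$ is
$C^\infty$ in $(\alpha,\lambda)$.

\end{document}
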